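\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{claim}{Claim}

\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}

\title{Triple Systems without a Berge-$K_{2,3}$ \\ or a Berge Cycle of Length Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the largest $3$-uniform hypergraph on $n$ vertices with no Berge-$K_{2,3}$ has
$$(1+o(1))\frac{\sqrt2}{3}n^{3/2}$$
hyperedges. This completes the asymptotics of the $3$-uniform Tur\'an number of Berge-$K_{2,t}$ for all $t\ge3$.

For the remaining case, the Berge cycle of length four, we improve both the upper and the lower bound. In particular, the construction of Bollob\'as and Gy\H ori is not asymptotically optimal for this problem.
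\end{abstract}

\section{Introduction}

A hypergraph contains a \emph{Berge-$F$} if one can place a copy of the graph $F$ on its vertices and assign distinct hyperedges to the edges of this copy, so that each edge lies in the hyperedge assigned to it \cite{GP}. Let $\ex_3(n,F)$ be the largest size of a $3$-uniform hypergraph on $n$ vertices with no Berge-$F$. Gerbner, Methuku and Vizer \cite{GMV} proved that
\begin{equation}
\label{eq:GMV}
\ex_3(n,K_{2,t})=(1+o(1))\frac{(t-1)^{3/2}}{6}n^{3/2}
\end{equation}
for $t\ge7$. The lower bound holds for every $t\ge2$, and is given by the triangles of F\"uredi's $K_{2,t}$-free graphs \cite{AS,Furedi}. Gerbner, Methuku and Palmer \cite{GMP} extended \eqref{eq:GMV} to $t\ge4$. This left the cases $t=2$ and $t=3$ open. For $t=3$ their results give
\begin{equation}
\label{eq:GMP}
(1+o(1))\frac{\sqrt2}{3}n^{3/2}\le \ex_3(n,K_{2,3})\le(1+o(1))\frac{\sqrt2}{2}n^{3/2}.
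\end{equation}

We attack these two cases with an idea that Ergemlidze and Methuku \cite{EM} used for triangles in $C_5$-free graphs. They split the edges into small pieces coming from dense blocks, such as crowns (families of triangles on a common edge). They then bound the number of paths according to the pieces that the paths use. We do this in the shadow of the hypergraph. It turns out that, up to a negligible error, crowns are the only way for two vertices to have $t$ or more common neighbors there. So it is enough to count the paths through the base of a crown with weight $1/2$.

Our first result closes the gap in \eqref{eq:GMP}.

\begin{thm}
\label{K23}
The Tur\'an number of Berge-$K_{2,3}$ satisfies
$$\ex_3(n,K_{2,3})=(1+o(1))\frac{\sqrt2}{3}n^{3/2}.$$
Moreover, $\ex_3(n,K_{2,t})\le\frac16(t-1)^{3/2}n^{3/2}+O(n)$ for every fixed $t\ge3$.
\end{thm}

The case $t=2$, where $K_{2,2}=C_4$, has a longer history. Lazebnik and Verstra\"ete \cite{LV} showed that the answer is $(1+o(1))n^{3/2}/6$ if the shorter Berge cycles are forbidden as well. For $\ex_3(n,C_4)$ itself, upper bounds of the form $(c+o(1))n^{3/2}$ were obtained with $c=2/3$ by F\"uredi and \"Ozkahya \cite{FO}, with $c=1/2$ in \cite{GMP}, and with $c=1/\sqrt{10}$ by Ergemlidze, Gy\H ori, Methuku, Salia and Tompkins \cite{EGMST}. After the recent work of Salia and Tompkins \cite{ST}, the best bounds were
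\begin{equation}
\label{eq:C4old}
(1+o(1))\frac{n^{3/2}}{3\sqrt3}\le \ex_3(n,C_4)\le(1+o(1))\frac{n^{3/2}}{2+\sqrt2}.
\end{equation}
The two constants are $0.19245\ldots$ and $0.29289\ldots$. By counting weighted walks of length three we lower the second one.

\begin{thm}
\label{C4upper}
For all sufficiently large $n$,
$$\ex_3(n,C_4)<0.275\,n^{3/2}.$$
\end{thm}

The lower bound in \eqref{eq:C4old} is an example of Bollob\'as and Gy\H ori \cite{BG}. Each line of a projective plane is replaced by two vertices, and these form a hyperedge with every point of the line. This example also has no Berge-$C_5$, and Cui, Gy\H ori, Zhang and Zhu \cite{CGZZ} recently proved that it is asymptotically optimal for that problem. We show that for Berge-$C_4$ it is not.

\begin{thm}
\label{C4lower}
For infinitely many $n$,
$$\ex_3(n,C_4)\ge(1+o(1))\frac{149}{240\sqrt{10}}n^{3/2}>0.1963\,n^{3/2}.$$
Moreover, $\ex_3(n,C_4)>0.1925\,n^{3/2}$ for all sufficiently large $n$.
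\end{thm}

Theorems \ref{C4upper} and \ref{C4lower} do not match, so the asymptotic value of $\ex_3(n,C_4)$ remains open.

\vspace{2mm}
\textbf{Structure of the paper:} Section \ref{K23section} sets up the path counting for all $t\ge2$ and proves Theorem \ref{K23}. Section \ref{UpperSection} builds on it to prove Theorem \ref{C4upper}. The constructions for Theorem \ref{C4lower} are in Section \ref{LowerSection}.

\vspace{2mm}
\textbf{Notation:} All hypergraphs are $3$-uniform, and $\abs{H}$ is the number of hyperedges of $H$. The \emph{shadow} $\partial H$ is the graph formed by the pairs that lie in some hyperedge. As in \cite{EGM}, such a pair is \emph{thin} if it lies in exactly one hyperedge, and \emph{fat} otherwise.

We write $e(G)$ for the number of edges of a graph $G$, and $d(x)$ for the degree of $x$ in the shadow. A \emph{$2$-walk} $uxv$ is an ordered triple such that $ux$ and $xv$ are edges. We allow $u=v$.

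\section{Hypergraphs without a Berge-$K_{2,t}$: Proof of Theorem \ref{K23}}
\label{K23section}

Fix $t\ge2$. Implied constants may depend on $t$. We begin by showing that a hypergraph with no Berge-$K_{2,t}$ has a large shadow. Put
$$\kappa=\frac{\min\{t,3\}}{t-1}.$$
Thus $\kappa=2$ for $t=2$, and $\kappa=3/(t-1)\le 3/2$ for $t\ge3$. For $t=2$, the next claim can also be read off from the description of blocks in \cite{EGMST}.

\begin{claim}
\label{shadow}
If $H$ has no Berge-$K_{2,t}$, then $e(\partial H)\ge\kappa\abs{H}$.
\end{claim}

\begin{proof}
We use induction on $\abs{H}$. If some hyperedge contains two thin pairs, then deleting it removes at least $2\ge\kappa$ edges from the shadow, and we are done. So assume that each hyperedge has at most one thin pair. Call it \emph{full} if it has none, and \emph{partial} if it has one.

Let $uv$ be a fat pair, lying in $f$ full and $h$ partial hyperedges. We show that
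\begin{equation}
\label{eq:fh}
2f+h\le2(t-1).
\end{equation}
Let $X=\{x\mid uvx\in H\}$. Exactly $2f+h$ of the pairs $ux,vx$ with $x\in X$ are fat. For each of these pairs, choose a hyperedge other than $uvx$ that contains it, and join $x$ to this hyperedge in an auxiliary bipartite graph. A chosen hyperedge contains exactly one of $u,v$. Hence the auxiliary graph has $2f+h$ edges and maximum degree at most two, so it is a union of two matchings.

If \eqref{eq:fh} fails, one of the matchings has at least $t$ edges. For each matched $x$, the hyperedge matched to $x$ covers one of the pairs $ux,vx$, and $uvx$ covers the other. All these hyperedges are distinct, so we get a Berge-$K_{2,t}$. This proves \eqref{eq:fh}.

Now let each thin pair send charge $1$ to its hyperedge. Let each fat pair send $\frac1{t-1}$ to every full hyperedge containing it, and $\frac1{2(t-1)}$ to every partial one. By \eqref{eq:fh}, no pair sends more than $1$ in total. A full hyperedge receives $\frac3{t-1}$, and a partial one receives $1+\frac1{t-1}=\frac t{t-1}$. Both amounts are at least $\kappa$.
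\end{proof}

From now on, $H$ is a hypergraph on $n$ vertices with no Berge-$K_{2,t}$, and $G=\partial H$. We call a hyperedge $abc$ a \emph{page} with \emph{base} $ab$ if $ab$ is fat and $ac,bc$ are thin. The pages with a given base form a \emph{crown}. Let $P$ be the number of pages.

\vspace{2mm}
\textbf{Edge Decomposition of $G$:} From each page $abc$ with base $ab$ we take the path $acb$, and we orient its edges as $a\to c$ and $b\to c$. These $P$ paths are edge-disjoint, since their edges are thin. All other edges of $G$ stay unoriented. They include the shadow of the hyperedges that are not pages, so Claim \ref{shadow} gives
\begin{equation}
\label{eq:edges}
e(G)\ge2P+\kappa(\abs{H}-P).
\end{equation}

Let $\sigma(x)$ be the out-degree of $x$, so that $\sum_x\sigma(x)=2P$. We give the $2$-walk $uxv$ \emph{weight} $1/2$ if $x\to u$ and $x\to v$, and weight $1$ otherwise. Let $W(u)$ be the total weight of the $2$-walks starting at $u$.

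A $2$-walk $uxv$ is \emph{good} if $u\ne v$ and the pairs $ux,xv$ can be covered by two distinct hyperedges. Otherwise it is \emph{bad}. In a bad $2$-walk, either $u=v$, or $uxv\in H$ and both $ux$ and $xv$ are thin. Therefore at most $2d(u)$ bad $2$-walks start at $u$.

\begin{claim}
\label{fewgood}
For any two vertices $u,v$, there are at most $3(t-1)$ good $2$-walks from $u$ to $v$.
\end{claim}

\begin{proof}
For each good $2$-walk $uxv$, choose two distinct hyperedges covering $ux$ and $xv$. Say that two middle vertices $x,y$ conflict if some hyperedge is chosen for both. Such a hyperedge is $uxy$ or $vxy$, so it determines $y$ once $x$ is given. Hence each middle vertex conflicts with at most two others, and the middle vertices can be split into three classes without conflicts. A class with $t$ vertices would give a Berge-$K_{2,t}$.
\end{proof}

With the weights, the factor $3$ disappears for all but $O(\abs{H})$ pairs.

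\begin{claim}
\label{weights}
There are numbers $\varepsilon(u)\ge0$ with $\sum_u\varepsilon(u)=O(\abs{H})$ such that, for every vertex $u$,
$$W(u)\le(t-1)n+\varepsilon(u).$$
\end{claim}

\begin{proof}
Call a pair of distinct vertices \emph{exceptional} if it is an edge of $G$, or if its vertices can be named $u,v$ so that $xvy$ is a good $2$-walk for some hyperedge $uxy$. There are at most $3\abs{H}$ pairs of the first kind. For the second kind, there are $3\abs{H}$ ways to choose the hyperedge and its vertex $u$, and then at most $3(t-1)$ ways to choose $v$, by Claim \ref{fewgood}. So there are $O(\abs{H})$ exceptional pairs.

Let $u,v$ be a pair that is not exceptional, and let $X$ be its set of common neighbors in $G$. Call two vertices $x,y\in X$ \emph{partners} if $uxy$ or $vxy$ is a hyperedge. Suppose, say, that $uxy\in H$. Then $xvy$ is bad, so $vxy\in H$ and $vx,vy$ are thin. Exchanging the roles of $u$ and $v$, we see that $ux,uy$ are thin too. Thus $uxy$ and $vxy$ are pages with base $xy$. In particular, the walks $uxv$ and $uyv$ both have weight $1/2$. Since $ux$ and $vx$ are thin, $x$ has no partner other than $y$.

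Form $X'$ from $X$ by deleting one vertex from each pair of partners. The total weight of the $2$-walks from $u$ to $v$ is at most $\abs{X'}$. No hyperedge contains two of the pairs $ux,vx$ with $x\in X'$, because $uv$ is not an edge of $G$ and $X'$ contains no two partners. As there is no Berge-$K_{2,t}$, it follows that $\abs{X'}\le t-1$.

So we may take $\varepsilon(u)$ to be $2d(u)$ plus $3(t-1)$ times the number of exceptional pairs containing $u$.
\end{proof}

The $2$-walks with middle vertex $x$ have total weight $d(x)^2-\sigma(x)^2/2$. Summing Claim \ref{weights} over $u$, we obtain
\begin{equation}
\label{eq:twowalks}
\sum_x\left(d(x)^2-\frac{\sigma(x)^2}{2}\right)\le(t-1)n^2+O(\abs{H}).
\end{equation}
For $t=2$, this inequality leads to the constant of Salia and Tompkins in \eqref{eq:C4old}, and we claim no novelty for it in that case.

Now let $t\ge3$. Since $0\le\sigma(x)\le d(x)$, each term on the left of \eqref{eq:twowalks} is at least $(d(x)-\sigma(x)/2)^2$. By \eqref{eq:edges} and $2\kappa\le3$,
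$$\sum_x\left(d(x)-\frac{\sigma(x)}2\right)=2e(G)-P\ge3P+2\kappa(\abs{H}-P)\ge2\kappa\abs{H}=\frac{6\abs{H}}{t-1}.$$
So the Cauchy--Schwarz inequality gives
$$\left(\frac{6\abs{H}}{t-1}\right)^2\le(t-1)n^3+O(n\abs{H}).$$
Therefore $\abs{H}\le\frac16(t-1)^{3/2}n^{3/2}+O(n)$, which is the upper bound in Theorem \ref{K23}.

For completeness, here is a version of the known construction \cite{AS,Furedi} for $t=3$. Let $q$ be an odd prime. The vertices are the $n=(q^2-1)/2$ pairs $\pm u$ of non-zero vectors in $\F_q^2$. Join $\pm u$ to $\pm v$ if $\det(u,v)=\pm1$. This graph is $q$-regular. Two distinct vertices have exactly two common neighbors if their vectors are linearly independent, and none otherwise. So the graph is $K_{2,3}$-free and each edge lies in two triangles. Its $nq/3>\frac{\sqrt2}{3}n^{3/2}$ triangles form a hypergraph with no Berge-$K_{2,3}$. Since the ratio of consecutive primes tends to $1$, the lower bound follows for all $n$. This completes the proof of Theorem \ref{K23}.

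\section{Hypergraphs without a Berge-$C_4$: Proof of Theorem \ref{C4upper}}
\label{UpperSection}

Let $H$ be a hypergraph on $n$ vertices with no Berge-$C_4$, where $n$ is large. We use the notation of Section \ref{K23section} with $t=2$. We may assume that $\abs{H}\ge n^{3/2}/4$.

Put $\delta=\abs{H}/n$, and repeatedly delete vertices that lie in fewer than $\delta$ hyperedges. The ratio of hyperedges to vertices stays at least $\delta$, so the process ends with a non-empty hypergraph. It has more than $\sqrt\delta$ vertices, and its value of $\abs{H}/n^{3/2}$ is at least the original one. So it suffices to treat the case where every vertex lies in at least $\sqrt n/4$ hyperedges.

\begin{claim}
\label{degrees}
Every vertex $x$ satisfies $\sqrt n/6\le d(x)\le19\sqrt n$.
\end{claim}

\begin{proof}
The graph $\{yz\mid xyz\in H\}$ has $d(x)$ vertices. It contains no path $y_0y_1y_2y_3y_4$, since the four hyperedges $xy_iy_{i+1}$ would form a Berge-$C_4$ on $x,y_1,y_2,y_3$. By the Erd\H os--Gallai theorem \cite{EG}, a graph on $k$ vertices with no path of length four has at most $3k/2$ edges. Hence $\sqrt n/4\le3d(x)/2$, which is the lower bound.

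It follows that at least $d(x)(\sqrt n/6-2)$ good $2$-walks start at $x$. By Claim \ref{fewgood} there are at most $3n$ of them, and the upper bound follows.
\end{proof}

Orient the unoriented edges of $G$ arbitrarily. From now on, $\sigma$ and $W$ refer to this orientation of all of $G$. No weight has increased, so Claim \ref{weights} still holds. Explicitly,
$$W(u)=\sum_{x:\,u\to x}d(x)+\sum_{x:\,x\to u}\left(d(x)-\frac{\sigma(x)}2\right).$$

We count walks $yuxv$ of length three. Such a walk gets the weight of $uxv$, doubled if $u\to y$. The total weight is
$$S=\sum_u\bigl(d(u)+\sigma(u)\bigr)W(u).$$
We have $\sum_u(d(u)+\sigma(u))=3e(G)$, and $\abs{H}\le e(G)/2$ by Claim \ref{shadow}. So Claims \ref{weights} and \ref{degrees} give
\begin{equation}
\label{eq:Supper}
S\le\bigl(3n+O(\sqrt n)\bigr)e(G).
\end{equation}

Let $d=2e(G)/n$ be the average degree of $G$. The next claim is a weighted substitute for the Blakley--Roy inequality \cite{BR}, which supplies the lower bounds on the number of walks in \cite{EM}.

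\begin{claim}
\label{Slower}
We have $S\ge\frac52\exp(-\frac1{150})\,d^2e(G)$.
\end{claim}

\begin{proof}
Write $\theta(x)=\sigma(x)/d(x)$. Let $a\to c$ be a uniformly random edge of $G$, and put
$$p=1-\theta(a),\qquad s=\theta(c),\qquad z=\frac{s-p+ps}{5}.$$
The walks whose middle edge is $ac$, in either direction, have total weight
\begin{align*}
&\bigl(d(a)+\sigma(a)\bigr)d(c)+\bigl(d(c)+\sigma(c)\bigr)\left(d(a)-\frac{\sigma(a)}2\right)\\
&\qquad=d(a)d(c)\left(2-p+\frac{(1+s)(1+p)}2\right)=\frac52\,d(a)d(c)(1+z).
\end{align*}
By the convexity of $y\log y$,
$$\E\log\bigl(d(a)d(c)\bigr)=\frac1{e(G)}\sum_xd(x)\log d(x)\ge2\log d.$$
So, by the inequality of arithmetic and geometric means, it suffices to prove that $\E\log(1+z)\ge-1/150$.

A vertex $x$ is the tail of $d(x)\theta(x)$ edges and the head of $d(x)(1-\theta(x))$ edges. Since $\theta(1-\theta)^2+(1-\theta)\theta^2=\theta(1-\theta)$, we get
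$$\E p=\E s=\E(p^2+s^2)=\mu,\qquad\text{where }\ \mu=\frac1{e(G)}\sum_xd(x)\theta(x)\bigl(1-\theta(x)\bigr).$$
Expanding $\E(p+s-\frac12)^2\ge0$ now gives
\begin{equation}
\label{eq:mu}
\mu\le\frac14+2\E(ps).
\end{equation}

As $0\le p,s\le1$, we have $-p/5\le z\le s/5$. Hence $z\ge-1/5$ and $z^2\le(p^2+s^2)/25$. For $y\ge-1/4$ we have $\log(1+y)\ge y-\frac23y^2$. Indeed, the difference vanishes at $0$, and its derivative $y\bigl(\frac43-\frac1{1+y}\bigr)$ has the sign of $y$ for $y>-1/4$. Using \eqref{eq:mu}, we conclude that
$$\E\log(1+z)\ge\frac{\E(ps)}5-\frac{2\mu}{75}\ge\left(\frac15-\frac4{75}\right)\E(ps)-\frac1{150}\ge-\frac1{150},$$
as required.
\end{proof}

By \eqref{eq:Supper} and Claim \ref{Slower},
$$d^2\le\frac65\exp\left(\frac1{150}\right)n+O(\sqrt n).$$
The coefficient of $n$ is less than $1.2081$, so $d<1.1\sqrt n$ for large $n$. Therefore $\abs{H}\le e(G)/2=nd/4<0.275\,n^{3/2}$, which proves Theorem \ref{C4upper}.

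\section{Improving the Bollob\'as--Gy\H ori example: Proof of Theorem \ref{C4lower}}
\label{LowerSection}

We discard some lines from the Bollob\'as--Gy\H ori example. This frees pairs of points, and we use them for new hyperedges consisting of three points. The new hyperedges are triangles of polarity graphs, as in \cite{LV}, but we use several polarities at once. A related trade, of incidences for edges inside one vertex class, was used for graphs of girth five by Ma and Yang \cite{MY}.

Let $\mathcal A$ be a set of lines in an affine or projective plane, and let $T$ be a hypergraph on the points of the plane. Define $H(\mathcal A,T)$ as follows. Its vertices are the points, together with two new vertices $\ell',\ell''$ for each $\ell\in\mathcal A$. Its hyperedges are those of $T$, together with all triples $\ell'\ell''x$ with $x\in\ell\in\mathcal A$.

\begin{claim}
\label{construction}
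Suppose that $\partial T$ is $C_4$-free, and that no line of $\mathcal A$ contains two points with a common neighbor in $\partial T$. Then $H(\mathcal A,T)$ has no Berge-$C_4$.
\end{claim}

\begin{proof}
Suppose there is one, and consider its four vertices. In the shadow, $\ell'$ is adjacent only to $\ell''$ and to the points of $\ell$, and likewise for $\ell''$. So no three consecutive vertices of the cycle are new, and hence at most two of its vertices are new.

If none is new, then $\partial T$ contains a $C_4$. If exactly one is new, then its two neighbors on the cycle lie on a line of $\mathcal A$ and have a common neighbor in $\partial T$. Both cases are excluded by assumption.

If two consecutive vertices are new, they are $\ell'$ and $\ell''$ for some $\ell\in\mathcal A$. The other two vertices lie on $\ell$ and in a hyperedge of $T$. The third vertex of this hyperedge is their common neighbor, a contradiction.

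Finally, suppose that two opposite vertices are new. Their lines share the two other vertices of the cycle, so they are the same line $\ell$. If $x$ is one of these two points, then $\ell'x$ and $x\ell''$ lie only in the hyperedge $\ell'\ell''x$. So they cannot be covered by distinct hyperedges, again a contradiction.
\end{proof}

\subsection{A construction in characteristic two}

Let $q$ be a power of $16$, so that $\F_4\subset\F_{16}\subseteq\F_q$. Let $\Tr:\F_q\to\F_{16}$ be the trace map. It is $\F_{16}$-linear and takes each value $q/16$ times. We work in the affine plane $\F_q^2$, where $\det(u,v)=u_1v_2+u_2v_1$ is symmetric. For $w\ne0$, let
$$\ell_w=\{v\in\F_q^2\mid\det(w,v)=1\}.$$
Distinct vectors $w$ give distinct lines. Let $\mathcal A$ consist of the $3q^2/4$ lines $\ell_w$ with $\Tr(w_1)\notin\F_4$.

Let $\lambda_0=1,\lambda_1,\ldots,\lambda_4$ represent the five cosets of $\F_4^*$ in $\F_{16}^*$. Partition the points into the sets
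$$U_0=\{u\mid\Tr(u_1)\in\F_4\},\qquad U_i=\{u\mid\Tr(u_1)\in\lambda_i\F_4^*\}\quad(1\le i\le4).$$
Let $T$ consist of the triples $\{u,v,u+v\}\subseteq U_i$ with $\det(u,v)=\lambda_i$, for $0\le i\le4$.

Any two points of such a triple have determinant $\lambda_i$. So all neighbors of a non-zero point $u\in U_i$ in $\partial T$ lie in $U_i$ and on the line $\ell_{u/\lambda_i}$, while the point $0$ is isolated. Distinct points of $U_i$ give distinct lines, so $\partial T$ is $C_4$-free. Moreover, $\Tr(u_1/\lambda_i)=\Tr(u_1)/\lambda_i\in\F_4$, so $\ell_{u/\lambda_i}\notin\mathcal A$. Thus Claim \ref{construction} applies.

To find $\abs{T}$, we count the ordered pairs $(u,v)$ in its definition. The condition $u,v,u+v\in U_i$ allows $16$ values of $(\Tr(u_1),\Tr(v_1))$ when $i=0$, and $6$ values for each $i\ge1$. This gives $40(q/16)^2$ pairs $(u_1,v_1)$ in total. For each of them except $(0,0)$, the equation $\det(u,v)=\lambda_i$ has $q$ solutions $(u_2,v_2)$. Each triple is counted six times, so
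$$\abs{T}=\frac q6\left(\frac{40q^2}{256}-1\right)=\frac{5q^3}{192}-\frac q6.$$

Therefore $H(\mathcal A,T)$ has $n=q^2+2\abs{\mathcal A}=5q^2/2$ vertices, and its size is
$$q\abs{\mathcal A}+\abs{T}=\frac{149}{192}q^3-\frac q6=(1+o(1))\frac{149}{240\sqrt{10}}n^{3/2}.$$
This proves the first part of Theorem \ref{C4lower}.

\subsection{A construction for all large $n$}

Let $q$ be a large odd prime. We work in the projective plane over $\F_q$. For any set $X$ of points, we have $\sum_\ell\abs{\ell\cap X}=(q+1)\abs{X}$ and $\sum_\ell\abs{\ell\cap X}^2=\abs{X}^2+q\abs{X}$. So for a random line $\ell$, the variance of $\abs{\ell\cap X}$ is at most $q$. Hence, uniformly in $X$,
\begin{equation}
\label{eq:mixing}
\abs{\ell\cap X}=\frac{\abs{X}}q+o(q)\quad\text{for all but $o(q^2)$ lines $\ell$.}
\end{equation}

Let $\pi_0$ be the polarity that sends a point $x$ to the line $\{y\mid x\cdot y=0\}$. For $i=1,2$, let $\pi_i=g_i\pi_0g_i^{-1}$, where $g_1,g_2$ are independent and uniformly random elements of $\mathrm{PGL}_3(\F_q)$. A \emph{$\pi_i$-triangle} is a set of three non-collinear points such that $\pi_i$ sends each of them to the line through the other two.

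Let $U_0$ be the set of points $x$ for which $x\cdot x$ is a non-zero square. These are the internal or the external points of the conic $x\cdot x=0$, so $\abs{U_0}=(\frac12+o(1))q^2$. Let $\mathcal L=\pi_0(U_0)$, and let $\mathcal A$ consist of all other lines. For $i=1,2$, let $R_i$ be the set of points outside $U_0\cup\cdots\cup U_{i-1}$, and let
$$U_i=\{x\in R_i\mid\pi_i(x)\in\mathcal L\}.$$
For $0\le i\le2$, let $T_i$ be the set of $\pi_i$-triangles inside $U_i$. Put $T=T_0\cup T_1\cup T_2$. The sets $U_i$ are disjoint, and the neighbors of $x\in U_i$ in $\partial T$ lie on $\pi_i(x)\in\mathcal L$. So Claim \ref{construction} applies, just as before.

Suppose $x\cdot y=0$, and that $x\cdot x$ and $y\cdot y$ are non-zero. Then $x$ and $y$ lie in a unique $\pi_0$-triangle. Its third point is $z=x\times y$, and $z\cdot z=(x\cdot x)(y\cdot y)$. Hence there are $(\frac16+o(1))q^3$ $\pi_0$-triangles in total. Moreover, if $x,y\in U_0$, then $z\in U_0$. So by \eqref{eq:mixing},
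$$\abs{T_0}=\frac16\sum_{\ell\in\mathcal L}\abs{\ell\cap U_0}=\left(\frac1{24}+o(1)\right)q^3.$$

\begin{claim}
\label{random}
For $i=1,2$, we have $\E\abs{T_i}\ge\left(\frac1{48\cdot8^i}+o(1)\right)q^3$.
\end{claim}

\begin{proof}
Let $\Gamma$ be the graph joining two points whenever their line is in $\mathcal L$. By \eqref{eq:mixing}, for any sets $X,Y$ of points, the number of adjacent pairs in $X\times Y$ is
$$\sum_{\ell\in\mathcal L}\abs{\ell\cap X}\abs{\ell\cap Y}-O(q^3)=\frac{\abs{X}\abs{Y}}2+o(q^4).$$
So $\Gamma$ is quasirandom with density $1/2$. By the triangle counting lemma, any set $R$ of points spans $\abs{R}^3/8+o(q^6)$ ordered triangles of $\Gamma$. Only $O(q^5)$ of them are collinear.

A $\pi_i$-triangle lies in $U_i$ exactly when it is a triangle of $\Gamma$ inside $R_i$. The set $R_i$ is independent of $g_i$, and $g_i$ sends each $\pi_0$-triangle to a uniformly random non-collinear triple. Writing $\rho_i=\abs{R_i}/q^2$, we get
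$$\E\abs{T_i}=\left(\frac16\cdot\frac{\E(\rho_i^3)}8+o(1)\right)q^3\ge\left(\frac{(\E\rho_i)^3}{48}+o(1)\right)q^3.$$
We know that $\rho_1=\frac12+o(1)$. For a fixed point $x$, the line $\pi_1(x)$ misses $x$ with probability $1-o(1)$, and by symmetry it is then uniform among the $q^2$ lines missing $x$. So it lies in $\mathcal L$ with probability $\frac12+o(1)$. Hence $\E\rho_2=\frac14+o(1)$, and the claim follows.
\end{proof}

The hypergraph $H(\mathcal A,T)$ has $(2+o(1))q^2$ vertices. By Claim \ref{random}, for some choice of $g_1,g_2$ its size is at least
$$\left(\frac12+\frac1{24}+\frac1{384}+\frac1{3072}+o(1)\right)q^3=\left(\frac{1673}{3072}+o(1)\right)q^3.$$
Given $n$, take the largest prime $q$ for which this hypergraph has at most $n$ vertices, and add isolated vertices. Then $n=(2+o(1))q^2$. Since $\frac{1673}{3072}\cdot2^{-3/2}=0.19254\ldots>0.1925$, the proof of Theorem \ref{C4lower} is complete.

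\end{document}
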